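# Defect-induced ordering and central peak at elastic phase transitions beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Quenched point defects of concentration $n$ are studied in a three-dimensional crystal with a one-, two- or three-dimensional soft sector. Thermal fluctuations, multiple scattering and rare defect clusters are treated rigorously. For the full anharmonic Ginzburg–Landau functional we prove that sufficiently dilute defects of any given strength produce no ferroelastic, modulated or glassy order at or above the bare transition temperature $T_c^0$. The transition predicted in the single-site approximation is therefore absent in this limit. For two-state condensates of elastic moment $\mu$ in a harmonic crystal we determine the threshold, $T-T_c^0\simeq n\mu^2/(a'T_c^0)$. Above it the crystal is disordered, and we obtain the structure factor and a Lorentzian central peak with asymptotically exact weight and width. Below it the limiting equation of state has a spontaneous strain. For a three-dimensional soft sector we also prove long-range order at fixed small $n$. The main tool is a multiscale covariance bound for non-summable interactions of either sign.

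## I. Introduction

Defects have long been invoked to explain the central peak seen above elastic phase transitions [1]. Bulenda, Schwabl, and Täuber [2] considered point defects that soften the crystal locally. Combining mean-field theory with a single-site approximation, they found a transition at a temperature $T_c(n)$, preceded by a diverging central peak. This temperature stays above the condensation temperature of a single defect, however small $n$ is [3]. They noted that fluctuations might remove the transition. For the isotropic case they estimated a lower ordering temperature, with $T_{\rm ord}-T_c^0$ of order $n^{2/3}$ up to logarithms.

A different mean-field theory, in which the condensates reorient thermally, gives a shift linear in $n$ and a relaxational peak. It is due to Halperin and Varma [4], and Vugmeister and Glinchuk discussed its range of validity in soft host lattices [5]. Disordered ferroelastics have since been studied by simulation and by approximate renormalization [6].

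Two obstacles stand in the way of an exact treatment. First, the interaction transmitted by an anisotropic soft mode decays as $|x|^{-3}$ and changes sign, so that neither correlation inequalities nor percolation bounds apply. Second, a random sample contains arbitrarily large defect-rich regions [7]. These violate the convexity and spectral criteria that otherwise handle such interactions [8,9]. Block decompositions overcome a related difficulty on sparse random graphs [10], but rely on the tree-like structure of those graphs.

Here we overcome both obstacles by switching on the interaction and the rare clusters alternately, scale by scale. This shows that the transition of Ref. [2] does not survive in the dilute limit. It also shows that, for reorienting condensates, the mean-field expressions of the Halperin–Varma type become exact. The proof borrows the Gaussian decoupling of Ref. [9], polynomial finite-range decompositions [11], a hierarchy of rare regions [12], and Meyers' idea of improving an $\ell^2$ estimate by interpolation [13].

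Section II defines the models and states the results. The covariance bound is proved in Sec. III and applied to the high-temperature phase in Sec. IV. Section V treats the low-temperature side and Sec. VI the central peak. Section VII summarizes and lists what remains open.

## II. General equations

### A. Models

We use a periodic simple cubic lattice with $N$ sites, unit spacing, and $k_{\rm B}=1$. Distances are measured in the maximum norm. We write $(u,v)$ for the scalar product and $\|\cdot\|$ for the Euclidean or spectral norm.

For a soft sector of dimension $m\in\{1,2,3\}$, put $p^2=\sum_{i\le m}4\sin^2(k_i/2)$, let $q^2$ be the same sum over $i>m$, and put $k^2=p^2+q^2$. The static propagator is that of Ref. [2],

$$G_0^{-1}({\bf k})=\frac{ap^2+bq^2+cp^4}{k^2},\qquad G_0^{-1}(0)=a=a'(T-T_c^0).\tag{2.1}$$

All model parameters are positive and fixed, and $T_c^0\le T\le T_1$ for a fixed $T_1$. Each site carries a defect independently with probability $n$. The defect set is $D$, with indicator $\eta_x$. Brackets denote the thermal average with weight $e^{-F/T}$, and a bar denotes the average over $D$.

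*Model A* is the full functional of Ref. [2],

$$F=\tfrac12(\nu,G_0^{-1}\nu)+\sum_x\Big[-\tfrac\lambda2\eta_x\nu_x^2+\tfrac g4\nu_x^4-h_x\nu_x\Big].\tag{2.2}$$

*Model B* describes condensates with orientations $\sigma_x=\pm1$ in a harmonic crystal,

$$F=\tfrac12(\nu,G_0^{-1}\nu)-\mu\sum_{x\in D}\sigma_x\nu_x-h\sum_x\nu_x .\tag{2.3}$$

Here we require $0<a\le b/2$; the upper bound is no restriction for $m=3$. Integrating out $\nu$ leaves the weight

$$\exp\Big[\tfrac12\sum_{x\ne y\in D}J_{xy}\sigma_x\sigma_y+\hat h\sum_{x\in D}\sigma_x\Big],\qquad J=\frac{\mu^2}{T}G_0,\quad \hat h=\frac{\mu h}{aT}.\tag{2.4}$$

The control parameter is

$$r=nJ({\bf k}=0)=a_c/a,\qquad a_c=n\mu^2/T .$$

If $\bar\sigma=\overline{\eta_x\langle\sigma_x\rangle}/n$ is the mean orientation, the mean strain equals $(T/\mu)(\hat h+r\bar\sigma)$.

Throughout, $e$ is a normalized cosine or sine wave of wave vector ${\bf k}$, so that $|e_x|\le(2/N)^{1/2}$. In model B we set $X=\sum_{x\in D}e_x\sigma_x$ and, at $h=0$, $S({\bf k})=\overline{\langle X^2\rangle}$. The symbol $o(1)$ refers to taking $N\to\infty$ first and $n\to0$ afterwards. The letter $C$ denotes constants independent of $n$ and $N$.

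### B. Results

**Theorem 1 (model A).** There are $n_0,a_1>0$ with the following property. Let $n<n_0$ and let $N$ be large. With probability at least $1-N^{-10}$, the thermal covariance matrix $\chi$ of $\nu$ obeys

$$(e,\chi e)\le\frac{T}{G_0^{-1}({\bf k})+a_1},\qquad \|\chi\|\le C\,e^{C(\ln N)^{1/3}},\tag{2.5}$$

for all $T\in[T_c^0,T_1]$, all stress configurations $h_x$, and all ${\bf k}$.

A uniform stress thus produces a mean strain of at most $|h|/(a+a_1)$, and no superlattice Bragg peak can form. At zero stress, the glass order parameter $N^{-2}\sum_{x,y}\langle\nu_x\nu_y\rangle^2\le\|\chi\|^2/N$ vanishes as $N\to\infty$.

**Theorem 2 (model B).**

(a) Fix $r_0<1$. For small $n$ and every temperature with $r\le r_0$, there is no spontaneous strain. The covariance of $\sigma$ obeys the second bound in (2.5), for all fields, with probability at least $1-N^{-10}$. Uniformly in ${\bf k}$ and $r\le r_0$,

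$$S({\bf k})=\frac{n}{\gamma_{\bf k}}\,[1+o(1)],\qquad \gamma_{\bf k}=1-nJ({\bf k})=1-a_cG_0({\bf k}).\tag{2.6}$$

(b) For fixed $r>0$ and $\hat h>0$, $\bar\sigma$ converges as $n\to0$ to the positive solution of

$$\sigma_*=\tanh(\hat h+r\sigma_*).\tag{2.7}$$

(c) For $m=3$, fixed $r>1$ and small $n$, one has $\lim_{\hat h\downarrow0}\liminf_{N\to\infty}\bar\sigma>0$.

Let $T_{\rm ord}$ be the supremum of the temperatures at which there is a spontaneous strain. Parts (a) and (c) give

$$T_{\rm ord}-T_c^0=[1+o(1)]\,\frac{n\mu^2}{a'T_c^0}\tag{2.8}$$

for $m=3$. For $m=1,2$ the right-hand side is an upper bound. By (b), it is also the point at which the limiting equation of state acquires a spontaneous strain.

**Theorem 3 (central peak).** In model B at $h=0$, let each orientation be resampled at rate $1/t_0$ from its conditional distribution in (2.4). Uniformly in $t$, ${\bf k}$ and $r\le r_0<1$,

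$$\overline{\langle X(t)X(0)\rangle}=\frac{n}{\gamma_{\bf k}}\Big[e^{-\gamma_{\bf k}|t|/t_0}+o(1)\Big].\tag{2.9}$$

## III. A covariance bound for dilute defects

### A. Formulation

Consider real variables $s_x$ with weight

$$\exp\big[\tfrac12(s,Is)+(f,s)\big]\prod_x\rho_x(ds_x).$$

Each $\rho_x$ has compact support or decays faster than any Gaussian. We write $Z_I(f)$ for the partition function and $\chi_I(f)$ for the covariance matrix. We want to bound $\chi_J$ under two assumptions, which involve a parameter $A\ge2$ and scales

$$L_j=2^{l_j},\qquad l_{j+1}=l_j^3,\qquad L_0\ge A .$$

**(I) Interaction.** $J$ is translation invariant, with $0\le J({\bf k})\le A$. For ${\bf k}\neq0$ one has $J=P/Q$. Here $P$ and $Q$ are symbols of symmetric matrices of range at most 2, with $P(0)=Q(0)=0$ and $k^2/A\le Q\le1$.

**(II) Exceptional sites.** There is a random set $B_0$ such that the event $x\in B_0$ depends only on the $\eta_y$ within distance $L_0^3$ and has probability at most $L_1^{-11}$. On $B_0$, each $\rho_x$ is a mixture over a parameter $\sigma_x\in[-1,1]$. The components are either

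- all of the form $e^{u\sigma_xs}\rho_x^0(ds)$, with a fixed $0<u\le A$ (type 1), or
- all point masses at $\sigma_x$, in which case we put $\rho^0_x=\delta_0$ (type 2).

To *freeze* a site means to replace $\rho_x$ by $\rho_x^0$.

For $M$ a power of two, write $Q=\sin^2(\vartheta/2)$ and define

$$\tau_M=\Big[\frac{\sin(M\vartheta/2)}{M\sin(\vartheta/2)}\Big]^8,\qquad J_M=J(1-\tau_M),\qquad \Gamma_M=J\tau_M+\varepsilon\,ee^{\rm T}.\tag{3.1}$$

The term with $0\le\varepsilon\le A$ is a probe for the mode $e$. We also use the submultiplicative norm

$$|\Pi|_\ell=\max_y\sum_x|\Pi_{xy}|\,e^{|x-y|/\ell},$$

which dominates the spectral norm if $\Pi$ is symmetric.

Choose a power of two $M_0\le L_0$ and put $M_j=L_j$ for $j\ge1$. Sets $B_0\supset B_1\supset\cdots$ are constructed below. Fix $\beta\in[\frac12,1)$, and let ${\rm H}_j$ be the following statement: with $B_j$ frozen and $I=J_{M_j}$,

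$$\big\|\Gamma_{M_j}^{1/2}\chi_I(f)\,\Gamma_{M_j}^{1/2}\big\|\le\beta-\frac2{L_j},\qquad|\chi_I(f)|_{L_j^3}\le L_j^{20}\qquad\text{for all }f.\tag{3.2}$$

**Proposition 4.** Assume (I) and (II). Let $L_0$ exceed a constant depending only on $\beta$, and let $N$ be large. There is an event of probability at least $1-N^{-10}$, determined by $B_0$, on which ${\rm H}_0$ implies

$$\varepsilon\,(e,\chi_J(f)e)\le1,\qquad\|\chi_J(f)\|\le(1-\beta)^{-1}2^{20(\log_2N)^{1/3}}\tag{3.3}$$

for all $f$, with no site frozen.

The rest of this section contains the proof.

### B. Decomposition of the interaction

The function $\tau_M^{1/2}$ is a polynomial in $Q$ of degree $2(M-1)$, equal to 1 at $Q=0$. Hence $\tau_M^{1/2}$ has range at most $4M$, and $J_M=P(1-\tau_M)/Q$ has range at most $8M$. Furthermore, $\tau_1=1$ and

$$0\le\tau_{2M}\le\tau_M\le\min\{1,(M^2Q)^{-4}\}.$$

For $M\le N^{1/3}$, assumption (I) now gives $N^{-1}\sum_{\bf k}\tau_M\le CA^{3/2}M^{-3}$. By Parseval's identity, the kernel of $J(\tau_M-\tau_{2M})$ has $\ell^2$ norm at most $CA^2M^{-3/2}$. It is supported on $O(M^3)$ sites, so its $\ell^1$ norm is at most $CA^2$. Summing over dyadic scales,

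$$|J_{M'}-J_M|_{M'}\le CA^2\ln M'\qquad(1\le M<M'\le N^{1/3}).\tag{3.4}$$

In the same way, the kernel of $\tau_M^{1/2}$ has $\ell^2$ norm at most $CAM^{-3/2}$ and $\ell^1$ norm at most $CA$. Interpolate between these and apply Young's inequality. For $0<\theta<1$, $\ell\ge M$ and any site $x$, this gives

$$\big\|e^{-|\cdot-x|/\ell}\,\tau_M^{1/2}\psi\big\|_{2/(1-\theta)}\le CAM^{-3\theta/2}\,\big\|e^{-|\cdot-x|/\ell}\psi\big\|_2 .\tag{3.5}$$

The weight causes no loss, because it varies by a bounded factor over the range of the kernel.

### C. Adding an interaction

**Lemma 5.** Let $\Gamma=\Delta+\Gamma'$ with $\Delta,\Gamma'\ge0$. Suppose that $\|\Gamma^{1/2}\chi_I(f)\Gamma^{1/2}\|\le\beta'<1$ for all $f$. Then:

(i) $\|\Gamma'^{1/2}\chi_{I+\Delta}(f)\Gamma'^{1/2}\|\le\beta'$ for all $f$.

(ii) $\chi_{I+\Delta}(f)=\sum_{i\ge0}{\rm E}\,\Pi_i$, where $\Pi_i=\chi^{(0)}\Delta\chi^{(1)}\cdots\Delta\chi^{(i)}$ and each factor $\chi^{(\cdot)}$ is $\chi_I$ at a random field. Moreover, $\|\Pi_i\|\le\beta'^{\,i}\sup_f\|\chi_I(f)\|$.

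*Proof.* With $\xi$ a standard Gaussian vector, $Z_{I+\Delta}(f)={\rm E}\,Z_I(f+\Delta^{1/2}\xi)$. By hypothesis,

$$e^{-\|\xi\|^2/2-\beta'\|\xi'\|^2/2}\,Z_I(f+\Delta^{1/2}\xi+\Gamma'^{1/2}\xi')$$

is log-concave in $(\xi,\xi')$. Prékopa's theorem [14] states that marginals of log-concave functions are log-concave. Integrating over $\xi$ therefore gives (i).

For (ii), give $\xi$ the density proportional to $e^{-\|\xi\|^2/2}Z_I(f+\Delta^{1/2}\xi)$. Then $\chi_{I+\Delta}$ is ${\rm E}\chi_I$ plus the covariance of the conditional means of $s$. These means have gradient $\Delta^{1/2}\chi_I$. The Helffer–Sjöstrand formula [15] reads

$${\rm Cov}(F,F')={\rm E}\big(\nabla F,\,[\mathcal L+1-\Delta^{1/2}\chi_I\Delta^{1/2}]^{-1}\nabla F'\big),$$

where $-\mathcal L$ generates the reversible Langevin diffusion of $\xi$. Expand the inverse in powers of $\Delta^{1/2}\chi_I\Delta^{1/2}$, whose norm is at most $\beta'$. Since $(1+\mathcal L)^{-1}$ is a Markov operator, each term is the average of a product $\Pi_i$. The norm bound follows from $\|\chi_I^{1/2}\Delta^{1/2}\|^2\le\beta'$. ∎

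### D. Hierarchy of exceptional sites

Abbreviate $L=L_j$ and $L'=L_{j+1}$. For large $L_0$, the scale $L'$ exceeds any fixed power of $L$.

Link two sites of $B_j$ if their distance is at most $L'^2$. Call a connected component a *cluster* if it has at most $V=L^{11}$ sites. Let $B_{j+1}$ be the union of the remaining components. Clusters have diameter at most $L'^3$ and mutual distance greater than $L'^2$.

By induction, the event $x\in B_j$ depends only on sites within distance $L_j^3$. Let $w_j$ be its maximal probability.

If $x\in B_{j+1}$, then more than $V$ sites of $B_j$ lie within distance $L'^3$ of $x$. A greedy choice gives $L$ of them with mutual distances greater than $2L^3$. Their memberships in $B_j$ are independent, so

$$w_{j+1}\le(27L'^9w_j)^L .$$

Starting from $w_0\le L_1^{-11}$, we obtain

$$w_{j+1}\le L_{j+1}^{-L_j}\le L_{j+3}^{-11}.\tag{3.6}$$

### E. The induction step

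We show that ${\rm H}_j$ implies ${\rm H}_{j+1}$ whenever $L'^3\le N^{1/3}$.

*Step 1: extend the range.* Keep $B_j$ frozen, and put $I=J_{L'}$ and $\chi'=\chi_I$. Apply Lemma 5 with $\Delta=J_{L'}-J_{M_j}$ and $\Gamma'=\Gamma_{L'}$. This gives

$$\|\Gamma_{L'}^{1/2}\chi'\,\Gamma_{L'}^{1/2}\|\le\beta-2/L.\tag{3.7}$$

By (3.4), $|\Delta|_{L'}$ and $|I|_{L'}$ are at most $L^3$. The terms of the series for $\chi'$ therefore obey two bounds,

$$\|\Pi_i\|\le L^{20}\beta^i,\qquad|\Pi_i|_{L'}\le L^{20+23i}.$$

Choose $\theta=\theta_0/l_j$, with $\theta_0=\theta_0(\beta)>0$ so small that $\beta^{1-\theta}L^{23\theta}\le\beta^{1/4}$. Put $\ell=L'/\theta$. For any weight $\omega$, Hölder's inequality gives

$$\|\omega^\theta v\|_{2/(1+\theta)}\le\|\omega v\|_1^\theta\,\|v\|_2^{1-\theta}.$$

With $\omega=e^{|\cdot-x|/L'}$, it shows that the series converges geometrically in the interpolated norm.

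Set $(\alpha,E)=(0,u)$ for type 1 and $(\alpha,E)=(1,I)$ for type 2. In both cases $|E|_{L'}\le L^3$. Let $v^x$ be column $x$ of the matrix $\alpha+\chi'E$. We have shown, for all fields, that

$$\big\|e^{|\cdot-x|/\ell}v^x\big\|_{2/(1+\theta)}\le L^{24}.\tag{3.8}$$

The same bound holds for the columns of $\chi'$. A second use of Hölder's inequality costs a factor $C\ell^{3/2}$ and gives

$$\big\|e^{|\cdot-x|/2\ell}v^x\big\|_1\le L'^2,\qquad|\chi'|_{2\ell}\le L'^2 .\tag{3.9}$$

*Step 2: unfreeze the clusters.* Let $Y=B_j\setminus B_{j+1}$, and let $\sigma$ be the vector of mixture parameters on $Y$. Given $\sigma$, the variable $s-\alpha\sigma$ is distributed as in the frozen system with field $f+E\sigma$. Consequently the conditional covariance is $\chi'$, and the derivative of the conditional mean with respect to $\sigma_x$ is $v^x$.

The law of $\sigma$ is a product measure times $e^{\Phi}$, where

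$$\Phi(\sigma)=\tfrac\alpha2(\sigma,I\sigma)+\alpha(f,\sigma)+\ln Z_I(f+E\sigma).$$

Its Hessian is $\alpha I+E\chi'E$. By (3.9), $|\partial_x\partial_y\Phi|\le L'^3e^{-|x-y|/2\ell}$.

Regard each cluster $U$ as a single variable, and choose a site $z_U\in U$. The Dobrushin influence between distinct clusters is at most

$$\mathcal D_{UU'}=4L'^3\sum_{x\in U,\,y\in U'}e^{-|x-y|/2\ell}.$$

All distances in this sum exceed $L'^2$. The row sums of $\mathcal D$ are therefore below $\frac12$, even after inserting the weight $e^{|z_U-z_{U'}|/L'^3}$. Föllmer's covariance estimate [16] then gives

$$|{\rm Cov}(F,F')|\le\tfrac14\sum_{U,U'}{\rm osc}_UF\,[(1-\mathcal D)^{-1}]_{UU'}\,{\rm osc}_{U'}F' .\tag{3.10}$$

Here ${\rm osc}_U$ is the largest change caused by altering $\sigma$ on $U$. In particular, ${\rm Var}\,F\le\frac12\sum_U({\rm osc}_UF)^2$.

*Step 3: the first bound in (3.2).* We must bound the variance of $(\varphi,s)$ for

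$$\varphi=\tau_{L'}^{1/2}\psi+\varepsilon^{1/2}\zeta e,\qquad\psi=J^{1/2}\xi,\qquad\|\xi\|^2+\zeta^2=1 .$$

By (3.7), the conditional variance is at most $\beta-2/L$. Let $F(\sigma)$ be the conditional mean. Equations (3.5), (3.8) and (3.9) give

$$|\partial_xF|=|(\varphi,v^x)|\le CAL^{24}L'^{-3\theta/2}\big\|e^{-|\cdot-x|/\ell}\psi\big\|_2+(2A/N)^{1/2}L'^2 .$$

The separation of the clusters implies $\sum_{x\in Y}e^{-2|x-y|/\ell}\le CV$ for all $y$, and $|Y|\le CVN/L'^6$. Since $\|\psi\|^2\le A$,

$$\sum_U({\rm osc}_UF)^2\le4V\sum_{x\in Y}\sup|\partial_xF|^2\le CV^2\big(A^3L^{48}L'^{-3\theta}+AL'^{-2}\big).$$

The factor $L'^{-3\theta}=L^{-3\theta_0l_j}$ is smaller than any fixed power of $1/L$. Hence the right-hand side is at most $1/L$. The total variance is at most $\beta-1/L\le\beta-2/L'$, as required.

*Step 4: the second bound in (3.2).* Let $F_y$ be the conditional mean of $s_y$. By (3.9),

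$${\rm osc}_UF_y\le2L'^2\sum_{x\in U}e^{-|x-y|/2\ell}.$$

Multiply this by $e^{|y-z_U|/L'^3}$ and sum over either $y$ or $U$. The result is at most $CVL'^2\ell^3\le L'^6$. By (3.10), the new covariance has $|\cdot|_{L'^3}$ norm at most $L'^2+L'^{12}\le L'^{20}$. This proves ${\rm H}_{j+1}$.

*Conclusion.* Choose $j\ge1$ with $L_{j+1}\le N<L_{j+2}$. By (3.6), $B_j$ is empty with probability at least $1-N^{-10}$. On this event ${\rm H}_j$ holds with no site frozen. Apply Lemma 5 once more, with $\Delta=J\tau_{L_j}$ and $\Gamma'=\varepsilon ee^{\rm T}$. Part (i) gives the first bound in (3.3). Part (ii) gives $\|\chi_J\|\le L_j^{20}/(1-\beta)$, and $l_j\le(\log_2N)^{1/3}$. ∎

## IV. High-temperature phase

### A. The anharmonic crystal: proof of Theorem 1

Let $\Omega>0$ bound $G_0^{-1}$ for all ${\bf k}$ and all temperatures considered. Take $s=\nu$, $f=h/T$, and

$$J=\frac{\Omega-G_0^{-1}}T,\qquad\rho_x(ds)=\exp\Big[-\frac{(\Omega-\lambda\eta_x)s^2/2+gs^4/4}{T}\Big]ds .$$

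Assumption (I) holds with $Q=k^2/12$ and a constant $A$.

We use the Brascamp–Lieb inequality [14]: a density $e^{-U(s)}$ with $U''>0$ has variance at most $\langle1/U''\rangle$. At a host site in a field $f$, the variance is thus at most $\langle T/(\Omega+3gs^2)\rangle$. This quantity is continuous, strictly smaller than $T/\Omega$, and tends to zero as $|f|\to\infty$. It therefore stays uniformly below $T/\Omega$.

Take $B_0=D$. To represent a defect as a mixture of type 1, let $u\sigma$ be a centered Gaussian of variance $3\lambda/T$, conditioned on $[-u,u]$. Define

$$\rho_x^0(ds)=\rho_x(ds)\big/{\rm E}\,e^{u\sigma s}.$$

The second derivative of $\ln{\rm E}\,e^{u\sigma s}$ is nonnegative. As $u\to\infty$, it tends to $3\lambda/T$ uniformly on bounded sets. Fix $u$ so that it exceeds $2\lambda/T$ wherever $3gs^2\le2\lambda$. Then the potential of $\rho_x^0$ has second derivative at least $(\Omega+\lambda)/T$ everywhere.

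There is consequently an $a_1>0$ such that all host sites and all frozen sites have variance at most $T/(\Omega+2a_1)$, in every field.

Now choose $M_0=1$, so that $J_{M_0}=0$ and the covariance is diagonal. Put $\varepsilon=[G_0^{-1}({\bf k})+a_1]/T$. Then $\|\Gamma_1\|\le(\Omega+a_1)/T$, and the first norm in (3.2) is at most $(\Omega+a_1)/(\Omega+2a_1)<1$. Thus ${\rm H}_0$ holds for a suitable $\beta$ and all large $L_0$. Assumption (II) holds for $n<n_0=L_1^{-11}$.

The event in Proposition 4 depends only on $D$, so (3.3) holds simultaneously for all $T$, $h$ and ${\bf k}$. This is (2.5). ∎

### B. Condensates: the initial scale

In model B, take $\rho_x=\delta_0$ off $D$ and $\rho_x=\delta_1+\delta_{-1}$ on $D$. Diagonal elements of the interaction then contribute only a constant.

In this subsection $r$ may range over any bounded interval, so $a\ge n/C$. Since $k^4\le2p^4+24q^2$, there is a constant $c_1>0$ with

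$$G_0^{-1}\ge a+c_1k^2 .$$

Therefore, for large $N$,

$$nJ({\bf k})\le r,\qquad J_{xx}\le C,\qquad\sum_yJ_{xy}^2\le Cn^{-1/2}.\tag{4.1}$$

Assumption (I) holds with $Q=(ap^2+bq^2+cp^4)/(12b+144c)$, a bounded $P$, and $A=C/n$. We also have $Q\ge k^4/C$.

Let $L_0$ and $M=M_0$ be the least powers of two above $A$ and $n^{-1/6}$, respectively. Write $\tau=\tau_M$. Markov's inequality for polynomials gives $1-\tau\le32M^2Q$. Since $J_M$ has range at most $8M$,

$$0\le J_M({\bf k})\le CM^2,\qquad\sum_y|(J_M)_{xy}|\le CM^{7/2}=o(1/n).\tag{4.2}$$

The remainder is dominated as follows:

$$J\tau\le K({\bf k}):=\frac{(1+M^{-1/4})\,\mu^2/T}{(a+c_1k^2)(1+M^{1/2}k^2)}.\tag{4.3}$$

For $k^2\le M^{-3/4}$ this follows from $\tau\le1$. For larger $k^2$ it follows from $\tau\le CM^{-2}$.

Up to a constant factor, $K$ is a convolution of two lattice Yukawa kernels. Thus

$$0\le K_{xy}\le K_{xx}\le Cn^{1/24},\qquad\sum_yK_{xy}=(1+M^{-1/4})\,r/n .$$

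Its decay length is $O(n^{-1/2})$, so its total weight beyond distance $L_0$ is smaller than any power of $n$.

Link two defects if their distance is at most $8M$, and put $V_0=n^{-1/100}$. For $x\in D$, let $\tilde W_x$ be the size of the component of $x$ if this size is at most $V_0$. In all other cases put $\tilde W_x=0$. Let $B_0$ consist of the defects $x$ for which

$$\tilde W_x=0\qquad\text{or}\qquad\Sigma_x:=\sum_{|y-x|\le L_0}K_{xy}\tilde W_y>r+n^{-1/200}.$$

Finally, let $W$ be the diagonal matrix equal to $\tilde W$ on $D\setminus B_0$ and zero elsewhere.

**Lemma 6.** For small $n$, the event $x\in B_0$ has probability at most $\exp(-n^{-1/300})$. For every configuration,

$$\|W^{1/2}J\tau\,W^{1/2}\|\le r+o(1).\tag{4.4}$$

*Proof.* There are at most $(CM^3)^{i-1}$ connected sets of $i$ sites containing a given site, and $nM^3=O(n^{1/2})$. A component larger than $V_0$ therefore has probability at most $(Cn^{1/2})^{V_0-1}$.

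A component $U$ with $|U|\le V_0$ contributes at most $y_U=|U|\sum_{y\in U}K_{xy}\le V_0^2K_{xx}$ to $\Sigma_x$. Distinct components are disjoint. Expanding $\prod_U[1+(e^{ty_U}-1)]$ and averaging gives

$$\overline{e^{t\Sigma_x}}\le\exp\sum_Un^{|U|}(e^{ty_U}-1),$$

where the sum runs over all connected sets of at most $V_0$ sites.

Take $t=n^{-1/100}$. Then $ty_U=O(n^{1/100})$, and

$$\sum_Un^{|U|}y_U=n\,[1+O(nM^3)]\sum_yK_{xy}.$$

The exponent is therefore $t\,[r+O(n^{1/100})]$. The exponential Chebyshev inequality bounds the probability of $\Sigma_x>r+n^{-1/200}$ by $\exp(-\frac12n^{-1/200})$.

By (4.3), the norm in (4.4) is at most that of $W^{1/2}KW^{1/2}$. This matrix has nonnegative entries, so its norm is at most $\max_{x\in D\setminus B_0}\sum_yK_{xy}W_y\le r+o(1)$. ∎

Since $\ln L_1=O(|\ln n|^3)$, assumption (II) holds, with mixtures of type 2.

With $B_0$ frozen and interaction $J_M$, distinct components are independent. A group of $i$ Ising variables has covariance at most $i$ times the identity. Hence $\chi\le W$ in every field. The second bound in ${\rm H}_0$ also holds, since the components have at most $V_0$ sites and diameter less than $L_0^3$.

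### C. Condensates: upper bound on the structure factor

Now let $r\le r_0<1$. For $\varepsilon=0$, Eq. (4.4) gives the first bound in ${\rm H}_0$. Proposition 4 then proves the bound on $\|\chi\|$ in Theorem 2(a).

Next fix $0<\delta<1-r_0$ and choose

$$\varepsilon=(1-\delta)/n-J({\bf k}),\qquad\beta=1-\delta/2 .$$

We must bound $(\varphi,W\varphi)$ for $\varphi=(J\tau)^{1/2}\xi+\varepsilon^{1/2}\zeta e$ with $\|\xi\|^2+\zeta^2=1$. Split $\xi=\xi_\parallel e+\xi_\perp$ with $\xi_\perp\perp e$. Then $\varphi=ye+\varphi_\perp$, where $\varphi_\perp=(J\tau)^{1/2}\xi_\perp$, and

$$ny^2\le(1-\delta)(\xi_\parallel^2+\zeta^2),\qquad(\varphi_\perp,W\varphi_\perp)\le[r+o(1)]\,\|\xi_\perp\|^2 .$$

With probability $1-O(1/N)$ at fixed $n$, the following estimates hold:

$$\sum_x\eta_xe_x^2=n+o(n),\qquad\sum_x|W_x-\eta_x|e_x^2=o(n),$$

$$\sum_{x\in B_0}e_x^2\le n^3,\qquad\|(J\tau)^{1/2}(\eta-n)e\|^2=o(n).$$

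Indeed, the four means are $n$, $O(n^2M^3)$, at most $\exp(-n^{-1/300})$, and at most $nK_{xx}$. Each variance is $O(1/N)$. For the first three this follows from finite-range dependence. The last is a quadratic form in independent variables whose matrix has squared Hilbert–Schmidt norm $O(1/N)$.

It follows that $(e,We)=n+o(n)$. Using $(e,\varphi_\perp)=0$, the cross term is

$$(e,W\varphi_\perp)=((\eta-n)e,\varphi_\perp)+\sum_{x\in D\setminus B_0}(W_x-1)e_x\varphi_{\perp x}-\sum_{x\in B_0}e_x\varphi_{\perp x}.$$

Each term is $o(n^{1/2})$ by the Schwarz inequality. For the second we use $W_x-1\le W_x$, and for the third $\|\varphi_\perp\|^2\le A$. Hence $(\varphi,W\varphi)\le1-\delta+o(1)$, which is ${\rm H}_0$.

Proposition 4 gives $(e,\chi e)\le1/\varepsilon$ for all fields, with probability $1-O(1/N)$. At ${\bf k}=0$ this implies $\bar\sigma\le C|\hat h|$ as $N\to\infty$, so there is no spontaneous strain.

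The exceptional configurations do not contribute to $S({\bf k})$. On them $\|\chi\|\le N^{o(1)}$, except on an event of probability at most $N^{-10}$, where $\|\chi\|\le N$. Since $\delta$ is arbitrary,

$$S({\bf k})\le\frac n{\gamma_{\bf k}}\,[1+o(1)].\tag{4.5}$$

The matching lower bound is proved in Sec. VI.

## V. Low-temperature phase

### A. Equation of state

This part is a limit theorem of the Lebowitz–Penrose type [17]. Let $Z$ be the partition function of (2.4), and put $y=\hat h+r\sigma_*$. We claim that

$$\frac{\overline{\ln Z}}{nN}=\ln(2\cosh y)-\frac r2\sigma_*^2+o(1).\tag{5.1}$$

For the lower bound, use independent orientations of mean $\sigma_*$ in the Gibbs variational principle. The averaged interaction term per defect is $\frac12\sigma_*^2(r-nJ_{xx})$. By (4.1), this gives the right-hand side of (5.1).

For the upper bound we make three changes:

1. Remove $J_M$. By (4.2), this changes $\overline{\ln Z}$ by $o(nN)$.
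2. Add the nonnegative diagonal of $J\tau$. This increases $Z$.
3. Remove the defects in $B_0$. This costs at most $CA(|B_0||D|)^{1/2}+C|B_0|$, whose average is $o(nN)$ by Lemma 6.

The remaining interaction $\Xi$ is the restriction of $J\tau$ to $D\setminus B_0$. It satisfies $0\le\Xi\le r+o(1)$, by (4.4) and $W_x\ge1$. Its diagonal elements are $o(1)$.

Let $\phi$ be a centered Gaussian vector with covariance $\Xi$. The remaining partition function is ${\rm E}\prod_x2\cosh(\hat h+\phi_x)$. Concavity of $v\mapsto\ln\cosh\sqrt v$ gives

$$\ln\cosh z\le\ln\cosh y+\tfrac\kappa2(z^2-y^2),\qquad\kappa=\sigma_*/y .$$

Here $1-\kappa r=\hat h/y>0$, so the resulting Gaussian integral converges:

$${\rm E}\,e^{\kappa\|\hat h{\bf 1}+\phi\|^2/2}=\det(1-\kappa\Xi)^{-1/2}\exp\big[\tfrac12\kappa\hat h^2({\bf 1},(1-\kappa\Xi)^{-1}{\bf 1})\big].$$

The logarithm of the determinant is $O({\rm Tr}\,\Xi)=o(|D|)$. Per defect we obtain the upper bound

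$$\ln(2\cosh y)-\frac{\kappa y^2}2+\frac{\kappa\hat h^2}{2(1-\kappa r)}+o(1)=\ln(2\cosh y)-\frac r2\sigma_*^2+o(1).$$

This proves (5.1). Both sides are convex in $\hat h$, and the limit is differentiable for $\hat h>0$ with derivative $\sigma_*$. The derivatives therefore converge, which proves Theorem 2(b). ∎

At $\hat h=0$ the same upper bound applies with $y=0$ and $\kappa=1$. It gives, uniformly for $r\le r_0<1$,

$$\overline{\ln Z}\le nN[\ln2+o(1)].\tag{5.2}$$

### B. Long-range order for a three-dimensional soft sector

For $m=3$ one has $G_0^{-1}=a+ck^2$. All couplings are then positive, and those on the torus dominate those on $\mathbb Z^3$.

We represent $\hat h>0$ by bonds to a ghost site. The random-cluster measure dominates independent percolation with bond probabilities $\tanh J_{xy}$ and $\tanh\hat h$ [18]. Hence, for every $\hat h>0$, $\liminf_N\bar\sigma$ is at least the probability that a given defect belongs to an infinite cluster of the bonds $\tanh J_{xy}$. We show that this probability is positive.

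Let $\xi=(c/a)^{1/2}$. The number $\rho=n\xi^3$ of defects per correlation volume diverges as $n^{-1/2}$. Represent $G_0$ as a time integral of the lattice heat kernel. The local central limit theorem gives, for fixed $r'<r$, fixed $\delta>0$ and small $n$,

$$\rho\tanh J_{xy}\ge\mathcal K\Big(\frac{x-y}\xi\Big),\qquad\mathcal K(z)=r'\,1_{|z|\le1/\delta}\int_\delta^{1/\delta}\frac{e^{-t-\|z\|^2/4t}}{(4\pi t)^{3/2}}\,dt .$$

Since $r>1$, we can choose $r'$ and $\delta$ such that $\int\mathcal K>1$.

We use Theorem 4 of Bollobás, Janson, and Riordan [19]. It concerns random points in a fixed box whose empirical measure, divided by $\rho$, converges in probability to Lebesgue measure. Pairs are joined independently with probability $\mathcal K/\rho$, where the kernel is bounded, irreducible and almost everywhere continuous. If the associated integral operator has norm greater than 1, the largest component has size asymptotic to a positive multiple of $\rho$, and all others have size $o(\rho)$.

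The rescaled set $D/\xi$ satisfies the hypothesis on the points. The norm condition holds in a sufficiently large fixed cube and in the union of two adjacent cubes.

As in Ref. [19], tile space with such cubes. Declare a pair of neighbors open if both contain giant components and these are joined within their union. This is a finitely dependent bond process whose density tends to 1. It percolates for small $n$ [20], which proves Theorem 2(c). ∎

## VI. Central peak

We set $h=0$, $t_0=1$ and $r\le r_0<1$. Since the dynamics is reversible,

$$\overline{\langle X(t)X(0)\rangle}=\int e^{-\gamma|t|}\,d\mathfrak m(\gamma)$$

for a positive measure $\mathfrak m$ on $[0,\infty)$. We show that its first three moments $\mathfrak m_0,\mathfrak m_1,\mathfrak m_2$ force it to concentrate at one point.

Let $\phi_x=\sum_{y\in D\setminus\{x\}}J_{xy}\sigma_y$ and $t_x=\tanh\phi_x$. The generator maps $X$ to $-\sum_{x\in D}e_x(\sigma_x-t_x)$. Thus $\mathfrak m_0=S({\bf k})$, and

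$$\mathfrak m_1=\overline{\sum_{x\in D}e_x^2\langle1-t_x^2\rangle},\qquad\mathfrak m_2=\overline{\Big\langle\Big[\sum_{x\in D}e_x(\sigma_x-t_x)\Big]^2\Big\rangle}.$$

*First moment.* We have $\langle t_x^2\rangle\le\langle\phi_xt_x\rangle=\langle\phi_x\sigma_x\rangle$. Summed over $D$, the last expression is twice the derivative of $\ln Z(vJ)$ at $v=1$.

Fix $v>1$ with $vr_0<1$. By convexity, this derivative is at most $[\ln Z(vJ)-\ln Z(J)]/(v-1)$. Jensen's inequality gives $\ln Z(J)\ge|D|\ln2$, and (5.2) applies to $vJ$. The averaged derivative is therefore $o(nN)$. By translation invariance,

$$\mathfrak m_1=n\,[1-o(1)].\tag{6.1}$$

*Second moment.* The variable $\sigma_x-t_x$ is orthogonal to every function that does not depend on $\sigma_x$. For $y\neq x$, write $t_y=t'+t''\sigma_x$ with $t'$ and $t''$ independent of $\sigma_x$. Then $t''=J_{xy}(1-t_y^2)+O(J_{xy}^2)$, and so

$$\langle(\sigma_x-t_x)(\sigma_y-t_y)\rangle=-J_{xy}\langle(1-t_x^2)(1-t_y^2)\rangle+O(J_{xy}^2).$$

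By (4.1), the error terms contribute $O(n^{3/2})$ to $\mathfrak m_2$. By (4.2), replacing $J$ with $J\tau$ costs $o(n)$. Including the diagonal of $J\tau$ also costs $o(n)$.

With $u_x=\eta_xe_x(1-t_x^2)$ we arrive at

$$\mathfrak m_2\le n-\overline{\langle(u,J\tau\,u)\rangle}+o(n).$$

The matrix $J\tau$ is nonnegative and has $e$ as an eigenvector. Hence

$$\overline{\langle(u,J\tau\,u)\rangle}\ge(J\tau)({\bf k})\,\overline{\langle(e,u)^2\rangle}\ge(J\tau)({\bf k})\,\mathfrak m_1^2 .$$

Using (4.2) and (6.1), we find

$$\mathfrak m_2\le n\,[\gamma_{\bf k}+o(1)].\tag{6.2}$$

*Line shape.* The inequality $\mathfrak m_0\ge\mathfrak m_1^2/\mathfrak m_2$ supplies the lower bound matching (4.5). This completes the proof of Theorem 2(a). Moreover, (4.5), (6.1) and (6.2) give

$$\int(\gamma-\gamma_{\bf k})^2\,d\mathfrak m=\mathfrak m_2-2\gamma_{\bf k}\mathfrak m_1+\gamma_{\bf k}^2\mathfrak m_0=o(n).$$

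For all $t$ we have $|e^{-\gamma|t|}-e^{-\gamma_{\bf k}|t|}|\le|\gamma-\gamma_{\bf k}|/\gamma_{\bf k}$, and $\gamma_{\bf k}\ge1-r_0$. The Schwarz inequality now yields (2.9). ∎

The strain that follows the condensates is $\mu G_0\eta\sigma$. Its spectrum is therefore asymptotically the Lorentzian

$$D_c({\bf k},\omega)=\frac{2Ta_c\,G_0({\bf k})^2\,t_0}{[1-a_cG_0({\bf k})]^2+\omega^2t_0^2},\tag{6.3}$$

in the sense of convergence of the normalized spectral measures.

For long wavelengths in the soft sector, the height of this peak grows as $(a-a_c)^{-2}$ and its width vanishes as $a-a_c$. At an angle $\vartheta$ to the soft sector, $a$ is replaced by $a+(b-a)\sin^2\vartheta$. The critical narrowing is thus confined to $\vartheta^2\lesssim(a-a_c)/b$.

## VII. Summary and discussion

We have settled, in the dilute limit, whether the defect-induced transition of Ref. [2] survives fluctuations. In the functional studied there it does not. No order appears at any $T\in[T_c^0,T_1]$, although the single-site transition temperature remains a finite distance above $T_c^0$.

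When condensates are coupled through a harmonic soft mode, the threshold is shifted by an amount linear in $n$, with the coefficient in (2.8). This shift is parametrically smaller than the overlap estimate of order $n^{2/3}$. Above the threshold, rare clusters and elastic frustration produce neither glassy order nor a leading-order correction to the structure factor or the line shape. Below it, the limiting strain $(T/\mu)r\sigma_*$ is of order unity rather than of order $n$.

The results have the following limits.

- In Theorem 1, $T_c^0$ is the bare transition temperature, at which $a$ vanishes. The theorem does not locate the true transition of the anharmonic crystal below it. The value of $n_0$ given by the proof is extremely small.
- Model B and its flip dynamics are an effective description of well-developed condensates. We have not derived them from model A or from its Langevin equation.
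- For $m=1,2$, ordering below the threshold is established through the limiting equation of state. Long-range order at fixed $n$ is proved only for $m=3$ and remains open for anisotropic soft sectors.
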